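\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of the degree criteria for inert top cell attachments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huang's three criteria for comparing inert top cell attachments along a map of nonzero degree. It covers simply connected Poincar\'e duality complexes and the whole local statement. For arbitrary fundamental groups, we show that the first criterion is false in both directions, and we prove the third except in one case, which is posed as a problem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
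\tableofcontents

\section{Introduction}

Inertness originates in the work of F\'elix-Halperin-Thomas \cite{FHT82} on rational homotopy theory. In the integral form due to Theriault \cite{The24a}, a map $a\colon A\to X$ is {\it inert} if $\Omega X\to\Omega(X\cup_a CA)$ admits a right homotopy inverse. Halperin and Lemaire \cite{HL87} proved that the top cell of a simply connected Poincar\'e duality complex is attached by a rationally inert map whenever the rational cohomology ring needs at least two generators. Integral and local analogues were obtained in \cite{BT14, BT22, The24b, BCHST26}.

Huang \cite[Theorem 1.1]{Hua24} gave three criteria for transferring inertness along a map of nonzero degree. In this paper we prove these criteria by a short direct argument, and examine the hypotheses on fundamental groups that they require.

\medskip
\noindent{\bf Conventions.}
\begin{itemize}
\item Spaces are pointed and of $CW$ type. A map $g$ is called {\it loop split} if $\Omega g$ has a right homotopy inverse.
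\item $M$ and $N$ are connected oriented Poincar\'e duality complexes of dimension $n\geq1$, in the sense of \cite{Wal67}, each with one $n$-cell. We write $i_M\colon M_0\to M$ for the inclusion of the $(n-1)$-skeleton and $h_M$ for the attaching map of the $n$-cell. Thus $h_M$ is inert exactly when $i_M$ is loop split.
\item A map $f\colon M\to N$ is taken to be cellular, with restriction $f_0\colon M_0\to N_0$.
\item For $R\subseteq\mathbb Q$, we write $X_R$ for Bousfield's $H_*(-;R)$-localization. It is the classical localization on nilpotent spaces, which are the only spaces localized in \cite{Hua24}. Some such extension is needed, because $M_0$ need not be nilpotent when $M$ is.
\end{itemize}

\medskip
\noindent{\bf Inertness via nonzero degree maps.}
For a map $f\colon M\to N$, the three criteria are the following assertions.
\begin{itemize}
\item[(1).] If $f_0$ is inert, then the inertness of $h_M$ is equivalent to that of $h_N$.
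\item[(2).] If $f$ is loop split and $h_M$ is inert, then $h_N$ is inert.
\item[(3).] If $f_0$ is loop split and belongs to a homotopy cofibration $A\to M_0\xrightarrow{f_0}N_0$, and $h_N$ is inert, then $h_M$ is inert.
\end{itemize}
They are stated in \cite{Hua24} for all maps of degree one. They are also stated, after localization away from $k$, for maps of degree $k\neq0$ between nilpotent complexes one of which is simply connected.

\begin{theorem}\label{main}
Let $f\colon M\to N$ have degree $k\neq0$, and put $R=\Z[1/k]$. Suppose that $H_1(N;R)=0$, which is the case if $M$ or $N$ is simply connected. Then (1), (2) and (3) hold after localization at $R$. Moreover, the hypothesis of (1) forces $f_R$ to be a homotopy equivalence.

In particular, (1), (2) and (3) hold integrally for degree one maps between simply connected complexes.
\end{theorem}

The proof in \cite[Sections 2--6]{Hua24} uses the loop space decompositions of Ganea and of Beben-Theriault, the naturality of both, and a comparison of reduced homotopy actions. It then reduces degree $k$ to degree one. None of these steps is needed here. Assertion (1) follows from the Hurewicz theorem, assertion (2) is formal, and assertion (3) follows from one lifting argument, Proposition \ref{lift}, which we prove in full.

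That argument has two precedents. Its first step is the computation of a homotopy fibre in \cite{BT22}, in the elementary form found by Kishimoto and Minowa \cite[Section 2]{KM23}. The idea of splitting a map between fibres occurs in the proof of \cite[Theorem 2.6]{BT14}, and again in \cite[Theorem 5.4]{Hua24}. The saving comes from making a single construction, inside the fibre of $M_0\to N$, so that there are no decompositions to compare.

\medskip
\noindent{\bf Inertness and fundamental groups.}
Without localization and without simple connectivity, the situation is as follows.

\begin{theorem}\label{general}
Let $f\colon M\to N$ have degree one. Then the following hold:
\begin{itemize}
\item assertion (1) is true if $M$ and $N$ are nilpotent;
\item assertion (2) is always true;
\item assertion (3) is true if $\pi_1(M)$ is infinite or $f$ is injective on $\pi_1$.
\end{itemize}
\end{theorem}

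\begin{theorem}\label{false}
Each of the two implications in (1) fails for some degree one map from a closed manifold to a simply connected Poincar\'e duality complex.
\end{theorem}

Thus \cite[Theorem 1.1]{Hua24} cannot be proved in the generality in which it is stated. Its proof applies the fibre formula \cite[Theorem 3.2]{Hua24} to spaces that are not simply connected, and there the formula can fail. For example, if $A$ is acyclic but not contractible, the cofibration $A\to\ast\to\Sigma A$ satisfies its hypothesis, yet the fibre of $\ast\to\Sigma A$ is contractible rather than $\Omega\Sigma A\ltimes A\simeq A$.

One case remains that we neither prove nor disprove: the unlocalized assertion (3), when $\pi_1(M)$ is finite and $f$ is not injective on $\pi_1$. The argument of \cite{Hua24} does not settle it either. That argument makes no use of Poincar\'e duality, and without duality this case is false (Example \ref{cwex}).

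\medskip
\noindent{\bf Organization of the paper.}
Section \ref{sec:fibres} contains the lifting argument and Section \ref{sec:degree} proves Theorem \ref{main}. These two sections are independent of the rest. Theorems \ref{general} and \ref{false} are proved in Sections \ref{sec:pi1} and \ref{sec:examples}, and Section \ref{sec:problem} discusses the remaining case.

\section{Homotopy fibres and right homotopy inverses}\label{sec:fibres}

In this section, we show how to lift a right homotopy inverse through a cone attachment.

By adjunction, $g\colon Z\to X$ is loop split if and only if the homomorphism $g_*\colon[\Sigma T,Z]\to[\Sigma T,X]$ is onto for every space $T$; for sufficiency, take $T=\Omega X$. Hence loop split maps are onto on homotopy groups and are closed under composition. Also, $g'$ is loop split whenever some composite $g'\circ g$ is.

\begin{lemma}\label{exact}
Let $Z\xrightarrow{j}X\xrightarrow{f}Y$ be maps, and let $E$ be the homotopy fibre of $f$. If $f\circ j$ is loop split and $E\to X$ factors through $j$ up to homotopy, then $j$ is loop split.
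\end{lemma}
\begin{proof}
Given $x\in[\Sigma T,X]$, choose $z\in[\Sigma T,Z]$ with $f_*j_*z=f_*x$. Then $x\cdot(j_*z)^{-1}$ comes from $[\Sigma T,E]$, so it lies in the image of $j_*$. Therefore so does $x$.
\end{proof}

A space $L$ is {\it $R$-local} if every $R$-homology equivalence $W\to V$ induces a bijection $[V,L]\to[W,L]$. We use the following standard facts from \cite{Bou75}.
\begin{itemize}
\item[(L1)] There is a functorial $R$-homology equivalence $X\to X_R$ with $X_R$ an $R$-local space. An $R$-homology equivalence between $R$-local spaces is a homotopy equivalence.
\item[(L2)] The homotopy fibre of a map between $R$-local spaces is $R$-local.
\item[(L3)] For nilpotent $X$, the space $X_R$ is the classical localization. In particular, nilpotent spaces are $\Z$-local.
\item[(L4)] If $X$ is connected and $H_1(X;R)=0$, then $X_R$ is simply connected and its homotopy groups are $R$-modules.
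\end{itemize}

\begin{proposition}\label{lift}
Let $A\xrightarrow{a}Z\xrightarrow{j}X\xrightarrow{f}Y$ be maps with $Y$ connected, and let $\bar f\colon X\cup_{j\circ a}CA\to Y$ extend $f$. Denote by $E'$, $E$ and $P$ the homotopy fibres of $f\circ j$, $f$ and $\bar f$. Suppose that $E'$ and $E$ are $R$-local and that $\widetilde H_*(P;R)=0$. If $f\circ j$ is loop split, then so is $j$.
\end{proposition}
\begin{proof}
Taking homotopy fibres over $Y$ preserves homotopy pushouts \cite{Mat76}, and the path fibration of $Y$ is trivial over the cone $CA$. Hence
\[
P\simeq E\cup_{A\times\Omega Y}(CA\times\Omega Y).
\]
The gluing map is the composite
\[
A\times\Omega Y\xrightarrow{\ \theta\ }E'\xrightarrow{\ j'\ }E
\]
of the maps of fibres induced by $a$ and $j$. The restriction of $\theta$ to $\ast\times\Omega Y$ is the connecting map $\Omega Y\to E'$, which is null homotopic because $f\circ j$ is loop split. So $\theta$ extends to a map
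\[
w\colon W=(A\times\Omega Y)\cup C(\ast\times\Omega Y)\longrightarrow E'.
\]
The space $\widehat W=(CA\times\Omega Y)\cup C(\ast\times\Omega Y)$ is contractible, and the pushout above can be rewritten as $E\cup_W\widehat W$. Thus $P$ is the homotopy cofibre of $j'\circ w$, and so $j'\circ w$ is an $R$-homology equivalence.

As $E'$ is $R$-local, there is a map $\sigma\colon E\to E'$ with $\sigma\circ j'\circ w\simeq w$. Then $j'\circ\sigma$ and $1_E$ agree after composition with $j'\circ w$. As $E$ is $R$-local, $j'\circ\sigma\simeq1_E$. Therefore $E\to X$ is homotopic to $E\xrightarrow{\sigma}E'\to Z\xrightarrow{j}X$, and Lemma \ref{exact} applies.
\end{proof}

\section{Nonzero degree maps}\label{sec:degree}

In this section, we prove Theorem \ref{main}. Let $f\colon M\to N$ have degree $k\neq0$, let $R=\Z[1/k]$, and consider the commutative square
\begin{equation}\label{square}
\begin{gathered}
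\xymatrix{M_0\ar[r]^{f_0}\ar[d]_{i_M}&N_0\ar[d]^{i_N}\\ M\ar[r]^{f}&N.}
\end{gathered}
\end{equation}

\begin{lemma}\label{homology}
The maps $f$ and $f_0$ are onto in $R$-homology, and the map $f_*\colon H_*(M,M_0;R)\to H_*(N,N_0;R)$ is an isomorphism.
\end{lemma}
\begin{proof}
The formula $f_*(f^*y\cap[M])=k\,(y\cap[N])$ and duality in $N$ show that $f_*$ is onto. Since $H_n(M;\Z)\cong\Z$, the only $n$-cell of $M$ is a cellular cycle, and it represents $\pm[M]$. So $H_r(M_0;R)=H_r(M;R)$ for $r<n$, and $H_*(M,M_0;R)$ is a single copy of $R$, generated by $[M]$. The same holds for $N$, and both remaining claims follow.
\end{proof}

Let us spell out the assertions after localization. A map $A\to X$ is then inert if $X_R\to(X\cup CA)_R$ is loop split. For the cofibration in (3) we only require a map $A\to(M_0)_R$ and an $R$-homology equivalence
\[
\bar f_0\colon(M_0)_R\cup CA\longrightarrow(N_0)_R
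\]
extending $(f_0)_R$. Both an integral cofibration and a cofibration of localized spaces provide these data.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{homology}, $H_1(N;R)=0$ if either complex is simply connected.

(1). Let $q\colon N_0\to C$ be the homotopy cofibre of $f_0$. By Lemma \ref{homology}, $q$ is zero in reduced $R$-homology. It is also onto on $H_1$, since $M_0$ is connected. So $H_1(C;R)=0$, and $C_R$ is simply connected by (L4).

Suppose that $C_R$ is not contractible, and let $\pi_r(C_R)\cong H_r(C_R;R)$ be its first nonzero homotopy group. By hypothesis $q_R$ is loop split, hence onto on $\pi_r$, hence onto on $H_r(-;R)$. This contradicts the vanishing of $q_*$.

Therefore $f_0$ is an $R$-homology equivalence. So is $f$, by Lemma \ref{homology} and the five lemma. Both horizontal maps in \eqref{square} thus become homotopy equivalences after localization, so $(i_M)_R$ is loop split if and only if $(i_N)_R$ is.

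(2). The map $(i_N)_R\circ(f_0)_R=f_R\circ(i_M)_R$ is a composite of loop split maps. Hence $(i_N)_R$ is loop split.

(3). This time the hypotheses make $f_R\circ(i_M)_R=(i_N)_R\circ(f_0)_R$ a composite of loop split maps. The maps $f_R$ and $(i_N)_R\circ\bar f_0$ glue to a map
\[
\bar f\colon M_R\cup CA\longrightarrow N_R.
\]
By Lemma \ref{homology} and the five lemma for the pairs $(M_R\cup CA,(M_0)_R\cup CA)$ and $(N_R,(N_0)_R)$, this is an $R$-homology equivalence. Its target is simply connected by (L4), so the Serre spectral sequence shows that its homotopy fibre is $R$-acyclic. By (L2), Proposition \ref{lift} now applies to
\[
A\longrightarrow(M_0)_R\longrightarrow M_R\longrightarrow N_R,
\]
and $(i_M)_R$ is loop split.

Finally, if $k=1$ and $M$ and $N$ are simply connected, then so are $M_0$, $N_0$ and $C$. By (L3), localization at $\Z$ does not change any of these spaces.
\end{proof}

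\section{Fundamental groups}\label{sec:pi1}

In this section, we prove Theorem \ref{general}. Universal covers are marked by a tilde.

The next proposition rests on the vanishing of the top cohomology of an infinite cover. That fact is classical; compare Strebel \cite{Str77}. We have not seen its consequence for inertness stated before. It extends the results of \cite[Section 10]{Hua24} on aspherical manifolds and $3$-manifolds.

\begin{proposition}\label{infinite}
If $n\geq2$ and $\pi=\pi_1(M)$ is infinite, then $h_M$ is inert.
\end{proposition}
\begin{proof}
Let $B$ be an abelian group and let $V$ be the $\pi$-module of all functions $\pi\to B$. Then
\[
H^n(\widetilde M;B)\cong H^n(M;V)\cong H_0(M;V).
\]
The group $\pi$ is finitely generated, so it has a locally finite Cayley graph. The group $H_0(M;V)$ is the cokernel of the boundary map on infinite $B$-valued chains of this graph. We claim that it is zero.

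Delete the vertices at distance less than $m$ from the identity, and let $U_m$ be the union of the infinite components that remain. The $U_m$ decrease, have empty intersection, and each omits only finitely many vertices. For a vertex $v$, choose an infinite ray $r_v$ that starts at $v$ and lies in the last $U_m$ containing $v$. Each edge lies on only finitely many of these rays. So any $\phi\in V$ is the boundary of $-\sum_v\phi(v)r_v$, which proves the claim.

If $n\geq3$, the only obstruction to deforming the covering map $\widetilde M\to M$ into $M_0$ lies in $H^n(\widetilde M;\pi_n(M,M_0))=0$. If $n=2$, the claim for all $B$ gives $H_2(\widetilde M;\Z)=0$, so $\widetilde M$ is contractible. In both cases $\widetilde M\to M$ factors through $i_M$. The map $M_0\to K(\pi,1)$ is onto on $\pi_1$, hence loop split. Now apply Lemma \ref{exact} to $M_0\to M\to K(\pi,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
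Assertion (2) follows from \eqref{square} as before. For the others, recall that a degree one map is onto on $\pi_1$.

In dimensions $n\leq2$ all the assertions hold without restriction. For $n=1$, neither attaching map is inert. For $n=2$, a complex with finite fundamental group is homotopy equivalent to $S^2$ \cite[Theorem 4.2]{Wal67}. If $\pi_1(N)$ is infinite, both attaching maps are inert by Proposition \ref{infinite}. If $N\simeq S^2$, then $h_N$ is not inert and $N_0$ is contractible. In that case $f_0$ is inert only if $\Sigma M_0$ is contractible, that is, only if $M\simeq S^2$.

From now on let $n\geq3$, so that $i_M$ and $i_N$ are isomorphisms on $\pi_1$.

(1). The cofibre $C$ of $f_0$ is simply connected by van Kampen's theorem. The Hurewicz argument of Section \ref{sec:degree} therefore applies to $N_0\to C$ without localization. It shows that $f$ is a homology equivalence if $f_0$ is inert. For nilpotent $M$ and $N$, the map $f$ is then a homotopy equivalence by (L1) and (L3). Apply (2) to $f$ and to its inverse.

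(3). By Proposition \ref{infinite}, we may assume that $f$ is an isomorphism on a finite fundamental group $\pi$. As before, $f\circ i_M=i_N\circ f_0$ is loop split, and $f$ extends to $\bar f\colon M\cup CA\to N$. The maps $f\circ i_M$ and $f$ are bijective on $\pi_1$ and onto on $\pi_2$. Their fibres are thus simply connected, hence $\Z$-local. By Proposition \ref{lift}, it suffices to show that $\bar f$ is a homotopy equivalence.

Since $\bar f$ restricts to a homotopy equivalence $M_0\cup CA\to N_0$, this holds if the middle vertical map below is an isomorphism:
\[
\xymatrix{
H_n(\widetilde M)\ar[r]\ar[d]&H_n(\widetilde M,\widetilde M_0)\ar[r]\ar[d]&H_{n-1}(\widetilde M_0)\ar[r]\ar[d]&0\\
H_n(\widetilde N)\ar[r]&H_n(\widetilde N,\widetilde N_0)\ar[r]&H_{n-1}(\widetilde N_0)\ar[r]&0.}
\]
The rows are exact, because $H_{n-1}\cong H^1=0$ for the simply connected Poincar\'e duality complexes $\widetilde M$ and $\widetilde N$. The left vertical map is an isomorphism, as the lift of $f$ has degree one. By exactness, $H_{n-1}(\widetilde N_0)$ is generated by the translates of $h_N$. These are spherical classes and $f_0$ is onto on $\pi_{n-1}$, so the right vertical map is onto. Hence the middle map is onto. Its source and target are free abelian of rank $|\pi|$, so it is an isomorphism.
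\end{proof}

\section{Counterexamples}\label{sec:examples}

In this section, we prove Theorem \ref{false} by two examples. In both, $f$ is a homology equivalence onto a simply connected complex. The cofibre of $f_0$ is then contractible, so $f_0$ is inert.

\begin{example}[$h_M$ is inert and $h_N$ is not]
Let $M$ be a homology $3$-sphere with infinite fundamental group, such as the Brieskorn sphere $\Sigma(2,3,7)$. Let $f\colon M\to N=S^3$ collapse $M_0$. Then $h_M$ is inert by Proposition \ref{infinite}. The map $h_N$ is not inert, since $N_0$ is a point and $\pi_3(N)\neq0$.
\end{example}

The second example uses the following fact, which is noted in the introduction of \cite{BCHST26}. We include a direct proof.

\begin{lemma}\label{su3}
The inclusion $\Sigma\mathbb CP^2\to SU(3)$ of the $7$-skeleton is not loop split.
\end{lemma}
\begin{proof}
On mod $2$ loop space homology, the inclusion induces the abelianization $T(u,v)\to\mathbb F_2[u,v]$, where $|u|=2$ and $|v|=4$ \cite{Bot58}. Since all classes have even degree, $D=Sq^2_*$ is a derivation, with $Dv=u$ and $Du=0$. In degree $8$ the kernel is spanned by $u[u,v]$ and $[u,v]u$, and $D$ kills both. So every preimage $x$ of $v^2$ satisfies $Dx=uv+vu\neq0$. But $D(v^2)=0$ in $\mathbb F_2[u,v]$, so no section commutes with $D$.
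\end{proof}

\begin{example}[$h_N$ is inert and $h_M$ is not]
Let $\Gamma\subset SU(2)\subset SU(3)$ be the binary icosahedral group, which is perfect of order $120$. Put $M=SU(3)/\Gamma$. This closed orientable $8$-manifold fibres over $S^5$, with fibre the Poincar\'e homology sphere $SU(2)/\Gamma$. So it has the homology of $S^3\times S^5$. Let $f\colon M\to N=M^+$ be the plus construction. Then $N$ is a simply connected Poincar\'e duality complex, which we may take to have cells in dimensions $0$, $3$, $5$ and $8$, and $f$ has degree one.

The projection $M\to S^5$ extends to $g\colon N\to S^5$, whose homotopy fibre $F$ is simply connected. By induction on the degree in the Wang sequences, $SU(2)/\Gamma\to F$ is a homology equivalence. Thus $F\simeq S^3$, and the map $SU(3)\to N$ over $S^5$ has degree $\pm120$ on fibres. It follows that the boundary map $\pi_5(S^5)\to\pi_4(F)$ factors through multiplication by $120$ on $\pi_4(S^3)\cong\Z/2$, and so it vanishes. Hence $g$ has a homotopy section. Both the section and the fibre inclusion factor through $N_0$. By Lemma \ref{exact}, $h_N$ is inert.

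Suppose that $h_M$ were inert. Then the composite
\[
\Sigma\Omega SU(3)\xrightarrow{\ \mathrm{ev}\ }SU(3)\longrightarrow M
\]
would deform into $M_0$. Lifting this deformation to the cover, $\mathrm{ev}$ would factor through the $7$-dimensional complex $\widetilde M_0$. By cellular approximation it would factor through $\Sigma\mathbb CP^2$, contrary to Lemma \ref{su3}.
\end{example}

\section{An open problem}\label{sec:problem}

In this section, we record the one case of the three criteria that is not decided above.

\begin{problem}\label{prob}
Let $f\colon M\to N$ have degree one, with $\pi_1(M)$ finite and $f$ not injective on $\pi_1$. Does (3) hold without localization?
\end{problem}

When $H_1(N;\Z)=0$, Theorem \ref{main} gives the conclusion after $H_*(-;\Z)$-localization. In \cite{Hua24}, assertion (3) is deduced from \cite[Theorem 6.4]{Hua24}, which states it for all complexes with a single top cell. The following example contradicts that statement. A positive answer to Problem \ref{prob} must therefore use duality.

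\begin{example}\label{cwex}
Let $Q$ be an acyclic $2$-complex with fundamental group $\Gamma$, such as a spine of the punctured Poincar\'e sphere. Put
\[
Y=S^3\times S^3,\qquad Y_0=S^3\vee S^3,\qquad X_0=Y_0\times Q,\qquad X=X_0\cup e^6,
\]
where $e^6$ is attached along $h_Y$ in $Y_0\times\ast$. The projection $f_0\colon X_0\to Y_0$ has a section and extends to a degree one map $X\to Y$. The map $X_0\cup CQ\to Y_0$ is a homology equivalence of simply connected spaces, so $Q\to X_0\to Y_0$ is a homotopy cofibration. Also, $h_Y$ is inert by Lemma \ref{exact}. Thus the hypotheses of (3) hold.

However, $\Gamma$ acts trivially on $h_X\in\pi_5(X_0)$. So the boundary map $\Z\Gamma\cong\pi_6(X,X_0)\to\pi_5(X_0)$ is not injective. Hence $\pi_6(X_0)\to\pi_6(X)$ is not onto, and $h_X$ is not inert.
\end{example}

\end{document}
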